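\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Self-similar re-expansion after the gravothermal catastrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the heat-conducting gas model of a star cluster, starting from the singular state $\rho=r^{-\alpha}$ left by core collapse. In 1983 Inagaki and Lynden-Bell computed a self-similar continuation with an isothermal cusp and a point source of energy at the centre. We prove that such a solution exists for every $\alpha\in(2,5/2]$, and that a self-similar cusp cannot be maintained without central luminosity. We also show that for $\alpha$ close to $2$ the same state has smooth continuations without any source, whose number tends to infinity as $\alpha\to2$.
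\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the system
\begin{equation}\label{gas}
\left\{
\begin{array}{ll}
M_r=r^2\rho, & (\rho\theta)_r=-M\rho/r^2,\\[2pt]
L=-r^2\rho\,\theta^{-1/2}\theta_r,\qquad & L_r=-r^2\rho\,\theta\,D_t\ln(\theta^{3/2}/\rho),
\end{array}
\right.
\end{equation}
for $r,t>0$, where $D_t$ is the time derivative at fixed $M$. It describes a self-gravitating sphere in hydrostatic equilibrium which evolves by heat conduction. Here $\rho$ is the density, $\theta$ the temperature, $M$ the enclosed mass and $L$ the luminosity, in units where all constants equal $1$. The initial state is
\begin{equation}\label{data}
\rho_0=r^{-\alpha},\qquad M_0=\frac{r^{3-\alpha}}{3-\alpha},\qquad
\theta_0=\frac{r^{2-\alpha}}{(3-\alpha)(2\alpha-2)},\qquad 2<\alpha\le\frac52 .
\end{equation}

System \eqref{gas} is the model of Lynden-Bell and Eggleton \cite{LE} for the gravothermal catastrophe of a star cluster \cite{LW}. They computed a self-similar solution whose core collapses in finite time and leaves the state \eqref{data}, with $\alpha\approx2.21$. The kinetic computations of \cite{Co} give $\alpha\approx2.23$. A variant of the model is used for halos of self-interacting dark matter \cite{BSI}.

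It is then natural to ask whether the evolution continues after the singular time. H\'enon \cite{He} had found that self-similar clusters are driven by a flow of energy from a singular centre. Inagaki and Lynden-Bell \cite{IL} obtained numerically a self-similar continuation of \eqref{data} of this kind, with an expanding isothermal cusp $\rho\propto r^{-2}$. It became one of the basic models of post-collapse evolution, see the review \cite{Hg}. Computations with a resolved core show oscillations, with phases of expansion fed by heat coming from outside the core \cite{BS,Go,HIM}.

As far as we know, the existence of the solution of \cite{IL} has never been proved. Rigorous constructions are available for other models, such as the isothermal Euler--Poisson system \cite{GHJ}, the Keller--Segel system \cite{BKW} and the semilinear heat equation \cite{GV,SW,Na}. In \eqref{gas} the temperature and the density are both unknown and the profile equations have order four.

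\begin{definition}
A \emph{continuation} of \eqref{data} is a smooth solution of \eqref{gas} in $r,t>0$ of the form
\begin{equation}\label{ss}
(\rho,\theta,M,L)=\big(\lambda^{-\alpha}\bar\rho,\ \lambda^{2-\alpha}\bar\theta,\ \lambda^{3-\alpha}\bar M,\ \lambda^{2-\frac{3\alpha}2}\bar L\big)(\xi),\qquad
\xi=\frac r\lambda,\quad \lambda=t^{\frac2{6-\alpha}},
\end{equation}
with $\bar\rho,\bar\theta,\bar M>0$, such that $(\rho,\theta,M)\to(\rho_0,\theta_0,M_0)$ as $t\to0$ for every $r>0$.

$\bullet$ It has a \emph{cusp} if there are $\theta_c>0$ and $l\in\mathbb R$ such that, as $\xi\to0$,
\[
\bar\theta\to\theta_c,\qquad \xi^2\bar\rho\to2\theta_c,\qquad \bar M/\xi\to2\theta_c,\qquad \bar L\to l .
\]

$\bullet$ It is \emph{regular} if $\bar\rho,\bar\theta$ are smooth positive functions of $\xi^2$ up to $\xi=0$, and $\bar M(0)=\bar L(0)=0$.
\end{definition}

In \textbf{Section \ref{red}} we reduce the problem to an autonomous quadratic system of order 4. We use the homology variables of stellar structure \cite{Ch}; see \cite{BG} for the same method applied to Emden--Fowler systems. In \textbf{Section \ref{inf}} we show that the relevant trajectories have only three possible behaviours for large radius.

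In \textbf{Section \ref{cusp}} we prove our main result, the existence of the solution of Inagaki and Lynden-Bell.

\begin{theorem}\label{main}
Let $2<\alpha\le5/2$.

(i) There exists a continuation with a cusp such that $l>0$. Its centre emits energy at the rate
\[
L(0,t)=l\,t^{-\frac{3\alpha-4}{6-\alpha}} .
\]

(ii) There is no continuation with a cusp such that $l=0$.
\end{theorem}

In \textbf{Section \ref{reg}} we show that the source is needed for the cusp, but not always for the re-expansion.

\begin{theorem}\label{smooth}
(i) For every $n\ge1$ there is $\alpha_n\in(2,5/2)$ such that, for $2<\alpha<\alpha_n$, there exist at least $n$ distinct regular continuations. In each of them the temperature increases outwards near the centre.

(ii) For $\alpha=5/2$ there is no regular continuation.
\end{theorem}

As for the semilinear heat equation \cite{SW,Na}, the multiplicity comes from the oscillation of the regular equilibria around the singular one. \textbf{Section \ref{ext}} lists the questions that we leave open. The technical proofs are collected in the Appendix.

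\section{Reduction to a quadratic system}\label{red}

From now on we omit the bars on the profiles. We set
\[
\kappa=\frac{6-\alpha}{6-2\alpha},\qquad k=\kappa-2=\frac{3(\alpha-2)}{2(3-\alpha)} .
\]
We allow the limit value $\alpha=2$, so that $0\le k\le3/2$. For functions of the form \eqref{ss}, the first three equations of \eqref{gas} keep their form, and the last one becomes
\begin{equation}\label{heat}
L'=-\theta\Big(M'-\frac M\kappa\big(\ln(\theta^{3/2}/\rho)\big)'\Big).
\end{equation}

\begin{proposition}\label{quad}
Let $\tau=\ln\xi$ and
\[
u=\frac{\xi^3\rho}{M},\qquad v=\frac{M}{\xi\theta},\qquad w=-\frac{\xi\theta'}{\theta},\qquad y=\frac{M\theta^{1/2}}{\kappa\,\xi\rho}.
\]
The profile equations are equivalent to the system
\begin{equation}\label{S}
\left\{
\begin{array}{l}
\dot u=u(3-u-v+w),\\
\dot v=v(u-1+w),\\
\dot w=w(v-1-\frac w2)-yQ,\\
\dot y=y(u+v-1-\frac32w),
\end{array}
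\right.
\qquad Q=\kappa u-v+\frac52w,
\end{equation}
with $u,v,y>0$, where the dot denotes $d/d\tau$. The profiles are recovered by
\begin{equation}\label{rec}
\theta=\frac{(\kappa uy)^2}{\xi^4},\qquad M=\xi v\theta,\qquad \rho=\frac{uM}{\xi^3},\qquad L=\xi w\rho\,\theta^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The first two equations of \eqref{gas} say that $\ln M$ and $\ln\rho$ have $\tau$-derivatives $u$ and $w-v$. The third one is the last formula of \eqref{rec}. Equation \eqref{heat} reads $\dot L=-M\theta Q/\kappa$. Logarithmic differentiation gives \eqref{S}, and the converse follows in the same way from \eqref{rec}.
\end{proof}

We shall also use
\[
h=\frac vu,\qquad P=4-2u-v,\qquad R=-\frac wy=-\frac{\kappa L}{M\theta},\qquad F=R+P .
\]
From \eqref{S} we get
\begin{gather}
\dot h=-hP,\qquad \frac{d}{d\tau}\ln(uy)=2-\frac w2,\qquad \dot R=(w-u)R+Q,\label{id1}\\
\dot P=(w-u)P+v-2u-4w,\qquad \dot F=u(k-F)-w\Big(\frac32-F\Big).\label{id2}
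\end{gather}
The equation for $F$ combines the energy balance with the virial theorem. It no longer contains the term $yQ$, which makes \eqref{S} stiff for large $y$.

\section{Behaviour for large radius}\label{inf}

A trajectory of \eqref{S} is called \emph{admissible} if at some time
\begin{equation}\label{adm}
0<u<3,\qquad v>0,\qquad w<\tfrac23v,\qquad y>0 .
\end{equation}
We define
\[
\Omega=\{v>13,\ w>1\},\qquad U=\Big(\frac{15}{5+2\kappa},0\Big),\qquad S=(3-\alpha,\,2\alpha-2).
\]

\begin{proposition}\label{tri}
Let $2\le\alpha\le5/2$. Every admissible trajectory is of exactly one of the following types.

$\bullet$ Type $\Omega$: it enters $\Omega$, and stays there as long as it exists.

$\bullet$ Type $U$: it exists for all large $\tau$, and $(u,v)\to U$.

$\bullet$ Type $S$: it exists for all large $\tau$, $y\to\infty$, and $(u,v,w)\to(S,\alpha-2)$ exponentially.

The initial points satisfying \eqref{adm} which give type $\Omega$ form an open set, and so do those which give type $U$. Moreover, a trajectory with $y\equiv0$, $w>0$, which satisfies the other conditions in \eqref{adm}, enters $\Omega$.
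\end{proposition}

The proof is in the Appendix. Along a trajectory of type $S$, the function $w-v$ tends exponentially to $-\alpha$. Hence $\xi^\alpha\rho$ has a limit $A>0$ as $\xi\to\infty$. By \eqref{rec}, a translation of $\tau$ multiplies $A$ by an arbitrary positive constant, so exactly one translate has $A=1$. Since $M=\xi^3\rho/u$ and $\theta=M/(\xi v)$, that translate has the initial values \eqref{data}.

Conversely, $(u,v)\to S$ along any continuation. Thus we must find trajectories of type $S$ with the required behaviour as $\tau\to-\infty$.

\section{Continuations with a cusp}\label{cusp}

\subsection{The singular isothermal sphere}

The fixed point $I=(1,2,0,0)$ of \eqref{S} represents the singular isothermal sphere. With $x_1=u-1$ and $x_2=v-2$, the linearized system is
\begin{equation}\label{linI}
\dot x_1=-x_1-x_2+w,\qquad \dot x_2=2x_1+2w,\qquad \dot w=w-ky,\qquad \dot y=2y .
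\end{equation}
Its eigenvalues are $1$, $2$, $\nu$, $\bar\nu$, where
\[
\nu=-\tfrac12+i\omega,\qquad \omega=\sqrt7/2 .
\]
So the local unstable manifold $\mathcal W$ of $I$ is a graph over the $(w,y)$ plane.

The trajectories in $\mathcal W$ are at distance $O(e^{3\tau/4})$ from $I$ as $\tau\to-\infty$, locally uniformly. Hence $e^{-2\tau}y$ has a finite limit, which is positive if $y>0$. Also
\begin{equation}\label{bb}
\frac d{d\tau}(e^{-\tau}w)=O(e^{3\tau/4})\,e^{-\tau}w+O(e^{\tau}).
\end{equation}
It follows that $b=\lim_{\tau\to-\infty}e^{-\tau}w$ exists and is a continuous function of the initial point in $\mathcal W$. On $\{y=0\}$ it has the sign of $w$.

By \eqref{rec}, a trajectory in $\mathcal W$ with $y>0$ gives a profile with a cusp, and $l=2\theta_c^{3/2}b$. Conversely, the trajectory of any profile with a cusp tends to $I$ as $\tau\to-\infty$.

\subsection{A cusp without a source}

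The next lemma is the key estimate. It shows that, without a source, the temperature increases outwards at every radius.

\begin{lemma}\label{zero}
Let $0<k\le3/2$. A trajectory issued from $I$ with $y>0$ and $b=0$ satisfies $w<0$ and $v<2u$ on its whole interval of existence.
\end{lemma}

\begin{proof}
By \eqref{bb}, $w=O(e^{2\tau})$, so $R$ is bounded as $\tau\to-\infty$. There $\dot R=-(1+o(1))R+k+o(1)$ by \eqref{id1}, hence $R\to k$ and $w\sim-ky$. The first two equations of \eqref{linI} are stable, and their forcing term grows like $e^{2\tau}$. Variation of constants gives $u-1=o(y)$ and $v-2\sim-ky$.

Set
\[
\zeta=kuy,\qquad \Phi(h)=\frac{4(2-h)}{(2+h)^2}.
\]
Then $P\sim\zeta$ and $\Phi(h)\sim\zeta/4$ as $\tau\to-\infty$. Therefore, near $-\infty$,
\begin{equation}\label{box}
0<R<\tfrac85k,\qquad 0<P<\tfrac52\zeta,\qquad \Phi(h)<\zeta .
\end{equation}
We claim that these inequalities always hold. This proves the lemma, because $w=-yR$ and $\dot h=-hP$.

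Suppose that one of them first fails at $\tau_1$. On $(-\infty,\tau_1]$ we have $w\le0$, $h<2$ and $\dot\zeta\ge2\zeta$. By \eqref{id2},
\[
\tfrac{d}{d\tau}(F-k)\ge(w-u)(F-k),\qquad
\tfrac{d}{d\tau}\big(\tfrac32-F\big)\ge(w-u)\big(\tfrac32-F\big).
\]
Since $F$ is bounded at $-\infty$ and $w-u\to-1$, we obtain $k\le F\le3/2$. In particular $P\le3/2$, and $u=(4-P)/(h+2)$ satisfies
\[
\frac58\le u\le\frac4{h+2}.
\]
We write the equations for $R$ and $P$ as
\begin{align*}
\dot R&=(w-u)R+u(k+2-h)-\tfrac52yR,\\
\dot P&=(h+2)\,uyR-u(2-h)-uP,
\end{align*}
and exclude each possible equality at $\tau_1$.

$\bullet$ $\Phi(h)=\zeta$. We have $\frac d{d\tau}\Phi(h)=\frac{4h(6-h)}{(h+2)^3}P$. The fraction is less than $4/5$, because $h^3+11h^2-18h+8>0$ for $h\ge0$. So $\frac d{d\tau}\Phi(h)<2\zeta\le\dot\zeta$, which is impossible.

$\bullet$ $P=0$. Then $R=F\ge k$ and $u=4/(h+2)$. Hence $\dot P\ge(h+2)(\zeta-\Phi(h))>0$, which is impossible.

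$\bullet$ $P=\frac52\zeta$. Then $\dot P\le\frac{32}5\zeta-\frac{25}{16}\zeta<5\zeta\le\frac52\dot\zeta$, which is impossible.

$\bullet$ $R=0$. Then $\dot R=u(k+2-h)>0$, which is impossible.

$\bullet$ $R=\frac85k$. From $\Phi(h)\le\zeta$ we get
\[
u(2-h)\le\frac{u(h+2)^2}4\,\zeta\le\frac{4\zeta}u=\frac52yR .
\]
Hence $\dot R\le u(k-R)<0$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Along a continuation, $v/u\to(2\alpha-2)/(3-\alpha)>2$. So (ii) follows from Lemma \ref{zero}.

For (i), consider the arc of $\mathcal W$ defined by
\[
(w,y)=\delta(\cos\varphi,\sin\varphi),\qquad 0\le\varphi\le\pi,
\]
with $\delta$ small. Its points with $0<\varphi<\pi$ satisfy \eqref{adm}. The function $b$ is positive at $\varphi=0$ and negative at $\varphi=\pi$. Let $\varphi_0$ be its first zero.

By the last assertion of Proposition \ref{tri}, the trajectory with $\varphi=0$ enters the open set $\Omega$. So those with $\varphi>0$ small are of type $\Omega$. By Lemma \ref{zero}, the trajectory with $\varphi=\varphi_0$ is neither of type $\Omega$ nor of type $S$, so it is of type $U$.

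The interval $(0,\varphi_0]$ is not the union of two disjoint nonempty relatively open sets. Hence some $\varphi\in(0,\varphi_0)$ gives a trajectory of type $S$, and it has $b>0$. A translate of this trajectory is the required continuation.
\end{proof}

\section{Regular continuations}\label{reg}

\subsection{Trajectories with a regular centre}

Take $(u,v,F,y)$ as unknowns, with $w=y(P-F)$. By \eqref{S} and \eqref{id2} the system is still polynomial. The point $(3,0,k,0)$ is a fixed point with eigenvalues $-3,-3,2,2$. Its unstable manifold is an analytic graph over the $(v,y)$ plane. The linear part of the field on this manifold is twice the identity, so Poincar\'e's linearization theorem applies.

Thus for each $c\ge0$ there is a unique trajectory $\mathcal T_c$ issued from this point with
\[
e^{-2\tau}v\to1,\qquad e^{-2\tau}uy\to c\qquad\text{as }\tau\to-\infty .
\]
It depends continuously on $(c,k)$ and is analytic in $\xi^2$ near $\xi=0$. For $c>0$, \eqref{rec} gives a regular profile. Near its centre $w\sim-\kappa y<0$, so that $\theta$ increases and $\rho$ decreases. Therefore $u<3$ there, and $\mathcal T_c$ is admissible. The number $c=\lim uy/v$ is invariant under translations, so different values of $c$ give different solutions.

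\subsection{The limit case $\alpha=2$}

In this paragraph $k=0$. On $\mathcal T_0$ we have $y=w=F=0$, and
\[
\frac{d}{d\tau}\big(2u-2\ln u+v-2\ln v\big)=-2(u-1)^2 .
\]
Hence $\mathcal T_0$, which is the regular isothermal sphere, tends to the focus $(u,v)=(1,2)$.

Let $\mathbf x=(u-1,v-2,F)$ and $z=uy$. For small $\mathbf x$ and bounded $z$,
\begin{equation}\label{near}
\dot{\mathbf x}=(\mathsf A+z\mathsf B)\mathbf x+O(|\mathbf x|^2),\qquad w=O(z|\mathbf x|),
\end{equation}
where $\mathsf A,\mathsf B$ are constant matrices and $\mathsf A$ has the eigenvalues $\nu,\bar\nu,-1$. Put $H=\frac v2-u$, a linear function of $\mathbf x$. Let $\mathbf e$ be the eigenvector of $\mathsf A$ for $\nu$ with $H(\mathbf e)=1$. Let $\mathbf X$ be the solution of
\begin{equation}\label{lin}
\mathbf X'=(\mathsf A+e^{2s}\mathsf B)\mathbf X,\qquad
\mathbf X(s)=e^{\nu s}\big(\mathbf e+O(e^{2s})\big)\quad\text{as }s\to-\infty .
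\end{equation}
For this linear system it is understood that $w=e^{2s}(P-F)$ and $Q=\frac52w-2H$. Finally let $\mu_\pm=\frac12\big(-1\pm\sqrt{29/5}\big)$ be the roots of $\mu^2+\mu-\frac65$, so that $\mu_+>0.7$ and $\mu_-<-1.7$.

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{match}
Let $\tau_c=-\frac12\ln c$. There is $a\in\mathbb C\setminus\{0\}$ such that, for each fixed $s$, the trajectory $\mathcal T_c$ satisfies, as $c\to0$,
\[
z(\tau_c+s)\to e^{2s},\qquad
e^{\tau_c/2}\,\mathbf x(\tau_c+s)-\Re\big(ae^{i\omega\tau_c}\mathbf X(s)\big)\to0 .
\]
\end{lemma}

\begin{lemma}\label{hyp}
There is $K\in\mathbb C\setminus\{0\}$ such that, along $\mathbf X$ as $s\to+\infty$,
\[
e^{-\mu_+s}(H,\,-P,\,Q)\to K\,(1,\,\mu_+,\,0).
\]
\end{lemma}

\subsection{Existence and nonexistence}

\begin{proof}[Proof of Theorem \ref{smooth}]
(i) Set $p_\pm=-P-\mu_\mp H$. Then $(p_+,p_-,Q)$ are coordinates near $(u,v,w)=(1,2,0)$. Since $w=\frac25(2H+Q)+O(k)$, system \eqref{S} gives there $\dot y\ge y$ and
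\begin{align*}
\dot p_\pm&=\mu_\pm p_\pm+\tfrac85Q+O(p_+^2+p_-^2+Q^2+k),\\
\dot Q&=-\tfrac52yQ+O(|p_+|+|p_-|+|Q|+k).
\end{align*}
Consider the set
\[
\mathcal B=\{|p_+|\le\delta,\ |p_-|\le\delta,\ |Q|\le\delta/4,\ y\ge y_0\}.
\]
For $\delta$ small, $y_0$ large and $k\le\delta^2$, these equations imply two facts.

$\bullet$ Trajectories can leave $\mathcal B$ only through the faces $p_+=\pm\delta$, and they cross these faces transversally.

$\bullet$ If $k=0$, each of the cones $\mathcal C_\pm=\{|p_-|<\pm p_+,\ 4|Q|<\pm p_+\}$ is positively invariant within $\mathcal B$, and $\frac d{d\tau}|p_+|\ge\frac14|p_+|$ there. So a trajectory in $\mathcal C_\pm\cap\mathcal B$ leaves through $p_+=\pm\delta$.

Choose $\varphi$ with $ae^{i\varphi}K>0$. By Lemma \ref{hyp} we can fix $s_0$, with $e^{2s_0}>2y_0$, such that $\Re(ae^{i\varphi}\mathbf X(s_0))\in\mathcal C_+$. Define $c_j$ by $\omega\tau_{c_j}=\varphi+j\pi$, so that $c_j$ decreases to $0$.

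For $k=0$, Lemma \ref{match} provides $j_0$ with the following properties. For $0<c\le c_{j_0}$, the point $\mathcal T_c(\tau_c+s_0)$ is interior to $\mathcal B$. For $j\ge j_0$, the trajectory $\mathcal T_{c_j}$ subsequently leaves $\mathcal B$ through $p_+=(-1)^j\delta$.

Fix $n$. By continuity and transversality, these properties persist for $c\in[c_{j_0+n},c_{j_0}]$ and $j_0\le j\le j_0+n$, provided $k>0$ is small enough. The values of $c$ for which the first exit is through a given face form a relatively open set. Hence each of the $n$ intervals $(c_{j+1},c_j)$ contains a value of $c$ for which $\mathcal T_c$ stays in $\mathcal B$ for all $\tau\ge\tau_c+s_0$.

Along such a trajectory $v$ remains close to $2$. By Proposition \ref{tri} it is of type $S$, and it yields a regular continuation.

(ii) Suppose that a regular continuation exists for $k=3/2$. By \eqref{heat}, $L\sim-M\theta$ as $\xi\to0$. So $w<0$ and $u<3$ near the centre, and the trajectory is admissible. It is therefore of type $S$.

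Moreover $F$ is bounded near the centre, and \eqref{id2} shows that $(F-\frac32)M\theta$ is constant. Since $M\theta\to0$ at the centre, $F\equiv3/2$. But $R\to0$ and $P\to0$ at infinity along a trajectory of type $S$. This is a contradiction.
\end{proof}

\section{Open questions}\label{ext}

(1) We have not proved that the solution of Theorem \ref{main} is unique, nor that its temperature decreases at every radius. We expect both to be true. Uniqueness would mean that the outer layers alone determine the strength of the central source.

(2) The numbers $\alpha_n$ of Theorem \ref{smooth} are not explicit. In particular we do not know whether a regular continuation exists for the value $\alpha\approx2.21$ computed in \cite{LE}.

(3) Stability is not addressed here. The oscillations found in \cite{BS,Go} suggest that the solutions with a cusp are unstable.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{tri}]
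\emph{Step 1. Invariant regions.} If $w=\frac23v$, then $Q>0$ and
\[
\frac d{d\tau}\ln\frac wv=-u-\frac{yQ}w<0 .
\]
If $u=3$ and $w<\frac23v$, then $\dot u=3(w-v)<0$. So \eqref{adm} holds at all later times. In particular $\kappa u<21/2$.

When $v\ge13$ and $w\ge1$ we have $\dot v>0$. If moreover $w=1$, then
\[
\dot w=v-\tfrac32+y\big(v-\tfrac52-\kappa u\big)>0 .
\]
Thus $\Omega$ is positively invariant, and type $\Omega$ is an open condition.

\emph{Step 2. A bound for $v$.} Suppose from now on that the trajectory never enters $\Omega$. Whenever $v>13$ we have $w\le1$, hence $\dot v\le uv$ and $\dot u\le-9u$. So $\ln v+u/9$ is nonincreasing there. Therefore $v$ is bounded, and $w$ is bounded above.

Steps 1 and 2 also apply when $y\equiv0$. If in addition $w>0$, then the trajectory is bounded and global, while
\[
\frac d{d\tau}\ln(uvw)=1+\frac32w\ge1 .
\]
This contradiction proves the last assertion of the proposition.

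\emph{Step 3. Global existence and a bound for $w$.} Now let $y>0$. Where $R>0$, \eqref{id1} gives
\begin{equation}\label{RR}
\dot R\le Q\le3\kappa-\tfrac52yR .
\end{equation}
Since $\dot y/y\le C+\frac32yR_+$, the derivative of $\ln y+\frac35R_+$ is bounded above. So $y$, $R_+$ and $w$ are bounded on bounded intervals, and the trajectory is global.

Next, $\frac d{d\tau}\ln(u^2y^2v)=3+u$. As $u$ and $v$ are bounded, $y\ge C^{-1}e^{3\tau/2}$. Then \eqref{RR} implies $R_+\to0$. For large $\tau$, wherever $W=-w=yR$ is positive,
\[
\dot W=W\big(v-1+\tfrac12yR\big)+yQ\le y\big(3\kappa-\tfrac32W\big).
\]
Hence $w$ is bounded. Finally $\dot Q=-\frac52yQ+O(1)$, and so $Q=O(e^{-3\tau/2})$.

\emph{Step 4. The limit system.} Substituting $w=\frac25(v-\kappa u+Q)$ in \eqref{S}, we get
\begin{equation}\label{LV}
\left\{
\begin{array}{l}
\dot u=u\big(3-(1+\frac25\kappa)u-\frac35v+\frac25Q\big),\\[2pt]
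\dot v=v\big(-1+(1-\frac25\kappa)u+\frac25v+\frac25Q\big).
\end{array}
\right.
\end{equation}
For $Q=0$ this Lotka--Volterra system has four fixed points:

$\bullet$ the saddle $(0,0)$, whose only outgoing orbit in the closed quadrant tends to $U$;

$\bullet$ the source $(0,5/2)$, with eigenvalues $3/2$ and $1$;

$\bullet$ the sink $U$, with eigenvalues $-3$ and $(10-8\kappa)/(5+2\kappa)$;

$\bullet$ the saddle $S$, where the Jacobian determinant is $uv(1-2\kappa)/5<0$.

Since $S$ is the only fixed point in the open quadrant, the index argument excludes periodic orbits and homoclinic loops there. None of the other three points can belong to a cycle of connecting orbits in the closed quadrant.

We now use Thieme's trichotomy \cite{Th}. It concerns a bounded solution of a planar asymptotically autonomous system whose limit system has finitely many fixed points. Its $\omega$-limit set is a fixed point, or contains a periodic orbit of the limit system, or contains a cycle of fixed points joined by orbits of the limit system.

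Consequently $(u,v)$ converges to one of the four points. The limit cannot have $u=0$, since $\dot u/u$ would then tend to $3$ or to $3/2$. If the limit is $S$, the convergence is exponential, because $S$ is hyperbolic and $Q$ decays exponentially. In that case $w\to\frac25(2\alpha-2-\kappa(3-\alpha))=\alpha-2$.

\emph{Step 5. Type $U$ is open.} Let $V(u,v)$ be a quadratic Lyapunov function at the sink $U$, and consider
\[
\{V<\delta^2,\ |Q|<\varepsilon\delta,\ y>y_0\}.
\]
At $U$, with $Q=0$, we have $\dot y/y=(1+\frac35\kappa)u-1>0$. So this open set is positively invariant if $\varepsilon$ and $\delta$ are small and $y_0$ is large. Every trajectory of type $U$ enters it. An admissible trajectory which enters it keeps $v$ small, and is therefore of type $U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{match}]
The trajectory $\mathcal T_0$ is a nonconstant orbit tending to a hyperbolic focus in the plane $F=0$. Hence it satisfies
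\[
\mathbf x(\tau)=\Re(ae^{\nu\tau}\mathbf e)+O(e^{-\tau})\qquad\text{with }a\ne0 .
\]
Fix $s_0$ and a large $T$. As $c\to0$, the point $\mathcal T_c(T)$ tends to $\mathcal T_0(T)$, and $\int_{-\infty}^T|w|\to0$. By \eqref{id1},
\[
z=c\,e^{2\tau}\exp\Big(-\frac12\int_{-\infty}^\tau w\Big).
\]

We work on $[T,\tau_c+s_0]$, as long as $|\mathbf x|\le e^{-\tau/4}$ and $z\le2ce^{2\tau}$. The integral of $z+|\mathbf x|$ is then bounded independently of $T$ and $c$. Since $\|e^{\tau\mathsf A}\|\le Ce^{-\tau/2}$ for $\tau\ge0$, equation \eqref{near} and Gronwall's lemma give
\[
|\mathbf x(\tau)|\le Ce^{-\tau/2},\qquad \int_T^\tau|w|\le Ce^{-\tau_c/2},
\]
where $C$ depends only on $s_0$. For $T$ large and $c$ small, these bounds improve the two assumptions, which therefore hold on the whole interval. In particular $z=ce^{2\tau}(1+o(1))$.

The functions $\mathbf x_c(s)=e^{\tau_c/2}\mathbf x(\tau_c+s)$ are bounded by $Ce^{-s/2}$ and are locally equicontinuous. Take a sequence $c\to0$ along which $e^{i\omega\tau_c}\to e^{i\varphi}$ and $\mathbf x_c\to\mathbf Y$. In the formula of variation of constants from time $T$, the quadratic terms contribute $O(e^{-T/2}e^{-s/2})$ to $\mathbf x_c(s)$. Letting $c\to0$ and then $T\to\infty$, we obtain
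\[
\mathbf Y(s)=\Re(ae^{i\varphi}e^{\nu s}\mathbf e)+\int_{-\infty}^se^{(s-\sigma)\mathsf A}e^{2\sigma}\mathsf B\,\mathbf Y(\sigma)\,d\sigma .
\]
By Gronwall's lemma this equation has only one solution which is $O(e^{-s/2})$ at $-\infty$, namely $\Re(ae^{i\varphi}\mathbf X)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hyp}]
With $D=d/ds$, system \eqref{lin} reads
\[
DH=-P,\qquad (D^2+D+2)H=4w,\qquad (D-1)w=-e^{2s}\big(\tfrac52w-2H\big).
\]
Eliminating $w$, we find
\[
(D-1)(D-\nu)(D-\bar\nu)H=-\tfrac52e^{2s}(D-\mu_+)(D-\mu_-)H .
\]
This is a hypergeometric equation in the variable $x=\frac54e^{2s}$. Its solution with $H=e^{\nu s}(1+O(e^{2s}))$ at $-\infty$ is
\[
H=e^{\nu s}\,{}_2F_2(a_1,a_2;b_1,b_2;-x),
\]
where
\[
a_1=\frac{\nu-\mu_+}2,\qquad a_2=\frac{\nu-\mu_-}2,\qquad b_1=\frac{\nu+1}2,\qquad b_2=1+i\omega .
\]
The difference $a_2-a_1=\frac12\sqrt{29/5}$ is positive and is not an integer. So by \cite[\S16.11]{DL}, as $x\to+\infty$,
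\[
{}_2F_2(a_1,a_2;b_1,b_2;-x)\sim
\frac{\Gamma(b_1)\Gamma(b_2)\Gamma(a_2-a_1)}{\Gamma(a_2)\Gamma(b_1-a_1)\Gamma(b_2-a_1)}\,x^{-a_1}.
\]
The coefficient is nonzero, since $b_1-a_1>0$ while $a_2$ and $b_2-a_1$ are not real.

The derivatives of ${}_2F_2$ are multiples of ${}_2F_2$ functions with shifted parameters, and the same formula applies to them. Hence $D^jH\sim\mu_+^jKe^{\mu_+s}$ for $j=0,1,2$, with $K\neq0$. Finally $4w\sim(\mu_+^2+\mu_++2)H=\frac{16}5H$, so that $Q=\frac52w-2H=o(H)$.
\end{proof}

\end{document}
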